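\documentclass{amsart}
\usepackage{amssymb,enumerate,tikz-cd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\inr}{\mathrm{inr}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of Extended Initiality for Typed Abstract Syntax}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{initial semantics, typed abstract syntax, substitution, free algebra}

\begin{abstract}
Ahrens proved that the syntax generated by a simply--typed signature with binding is initial among the representations of that signature in monads, where the set of object types may vary from one representation to another.

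We give a short, self--contained proof of this theorem. It rests on one observation: if $L(X)$ denotes the terms in context $X$, then the functor $X\mapsto L(V+X)$ is the free algebra on a family $V$ of \emph{constants}. Substitution is an instance of this universal property. The monad laws, the compatibility of constructors with substitution, and the compatibility of the initial morphism with substitution all follow from its uniqueness clause. The proof needs no induction on terms beyond this observation, and it uses neither strengths nor a generalized iteration scheme.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{initiality theorem} for a language with variable binding makes two assertions. The terms carry a well--behaved substitution, and the recursively defined map from the terms to any model respects substitution. Ahrens \cite{Ahr12} proved such a theorem for simply--typed languages, with models ranging over all interpretations of the types. As a consequence, translations between languages with different type systems can be obtained as initial morphisms.

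The purpose of this paper is to derive both assertions, in the full generality of \cite{Ahr12}, from a single freeness property. In Sec.~\ref{sec:idea} we explain this property for the lambda calculus. Earlier proofs are discussed in Sec.~\ref{sec:related}.

\subsection{Free Variables as Constants}\label{sec:idea}

For syntax \emph{without} binding, the monad laws require no work. The terms over $V$ form the free algebra on $V$, so a substitution extends to a unique homomorphism, and each law compares two homomorphisms that agree on generators.

Now let $\Lambda(V)$ be the set of lambda terms with free variables in $V$. This set is not an algebra by itself, since abstraction takes its argument from $\Lambda(V+1)$. We therefore consider the whole functor
\[ X\mapsto \Lambda(V+X)\enspace . \]
It has variables, application and abstraction, all with respect to $X$. The elements of $V$ are never bound, and behave as constants. To map this functor to another functor $A$ with variables, application and abstraction, it suffices to choose a \emph{closed} value in $A(\emptyset)$ for each constant. Such a value is available in every scope $X$ through the unique map $\emptyset\to X$, so the chosen values stay fixed when the recursion passes under a binder.

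Thus $\Lambda(V)$ is the set of closed elements of a free algebra on $V$, and the argument for syntax without binding applies again.

\subsection{Related Work}\label{sec:related}

Substitution for lambda terms was presented as a monad by, among others, Altenkirch and Reus \cite{AR99}. Representations in terms of modules over monads are due to Hirschowitz and Maggesi \cite{HM10}, and were extended to a fixed set of simple types by Zsid\'o \cite{Zsi10}. The proofs of initiality that we know follow one of two methods.
\begin{enumerate}[(1)]
\item One defines renaming, substitution and the initial morphism by recursion, and proves the laws relating them by a series of inductions. This is the method of the formalization by Ahrens and Zsid\'o \cite{AZ11}. It is also that of \cite{Ahr12}, which refers to \cite{Zsi10} for the term monad.
\item One views substitution as a monoid structure, equips the signature functor with a strength for pointed objects, and applies a parametrized or generalized iteration principle. This method goes back to Fiore, Plotkin and Turi \cite{FPT99}; see also \cite{BP99,MU04,Fio08}. Lamiaux and Ahrens \cite{LA25} give a unified account with complete proofs.
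\end{enumerate}
The second method covers more general signatures than those considered here.

Several of our ingredients have precedents. The algebras of Def.~\ref{def:alg} are the binding algebras of \cite{FPT99} with variables, taken over arbitrary typed contexts, and the terms are built by Ad\'amek's chain \cite{Ada74}. The closest precedent we know for Lem.~\ref{lem:free} is in the work of Fiore and Ranchod \cite{FR25}. They present the extension of the syntax by one variable as a free algebra (see, e.g., their Prop.~44), in a study of single--variable substitution that proceeds by generalized structural recursion. Separating substitutable parameters from bindable variables is an idea familiar from McKinna and Pollack \cite{MP93} and from locally nameless syntax; see \cite{DTZ23} for a monadic account of the latter. Finally, Ahrens, Lafont and Lamiaux \cite[Sec.~8]{ALL25} describe the category of \cite{Ahr12} as a Grothendieck construction. Our Lem.~\ref{lem:sorts} is an elementary form of that description.

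Our contribution is the proof of Thm.~\ref{thm:main}. It uses freeness for all contexts of constants at once, and this replaces both the inductions of the first method and the machinery of the second.

\subsection{Synopsis}

Sec.~\ref{sec:monads} fixes notation for monads, modules and retyping. Secs.~\ref{sec:types}--\ref{sec:reps} recall the definitions needed to state the theorem. The proof occupies Secs.~\ref{sec:alg} and~\ref{sec:init}. Sec.~\ref{sec:remarks} contains an example and some remarks. No result on syntax with binding is assumed.

\section{Monads \& Modules}\label{sec:monads}

We take $\Set$ to be the category of sets in a fixed universe. For a set $T$ of sorts, a \emph{context} is an object $V=(V_t)_{t\in T}$ of $[T,\Set]$. We write $0$ for the empty context and $!_X:0\to X$ for the unique map. Composition is written from right to left, and we omit the sort when applying a map of contexts to an element.

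We identify $(V+X)+Y$ with $V+(X+Y)$, and $V+0$ and $0+V$ with $V$. These identifications are the natural bijections determined by the coproduct injections, so any two ways of composing them agree.

\subsection{Definitions}

We use monads in their Kleisli form \cite{Man76}.

\begin{defi}[Monad]
A \emph{monad} $R$ on $[T,\Set]$ consists of a context $RV$ and a map $\eta_V:V\to RV$ for each context $V$, and a map $\sigma^*:RV\to RW$ for each \emph{substitution} $\sigma:V\to RW$, such that
\begin{equation}\label{eq:monad}
 \sigma^*\eta_V=\sigma\enspace,\qquad \eta_V^*=\id\enspace,\qquad \tau^*\sigma^*=(\tau^*\sigma)^*\enspace .
\end{equation}
A \emph{monad morphism} $f:P\to R$ is a family of maps $f_V:PV\to RV$ such that
\begin{equation}\label{eq:monadmor}
 f_V\eta_V=\eta_V\enspace,\qquad f_W\sigma^*=(f_W\sigma)^*f_V\quad\text{for all }\sigma:V\to PW\enspace .
\end{equation}
\end{defi}

The action of $R$ on a map $r$ of contexts is $Rr:=(\eta r)^*$, and the multiplication is $\mu_V:=(\id_{RV})^*$. The unit and all monad morphisms are natural, and Eq.~\eqref{eq:monad} gives
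\begin{equation}\label{eq:ren}
 Rr\circ\sigma^*=(Rr\circ\sigma)^*\enspace,\qquad \sigma^*\circ Rr=(\sigma r)^*\enspace .
\end{equation}

\begin{defi}[Lifting]
For $\sigma:V\to RW$ and a context $X$, we set
\[ \sigma\oplus X:=[R(\inl)\circ\sigma,\ \eta_{W+X}\circ\inr]\ :\ V+X\to R(W+X)\enspace . \]
\end{defi}

Comparing the two sides on each summand, one obtains
\begin{equation}\label{eq:lift}
 \sigma\oplus 0=\sigma\enspace,\quad
 (\sigma\oplus X)\oplus Y=\sigma\oplus(X+Y)\enspace,\quad
 (\eta r)\oplus X=\eta\,(r+X)\enspace .
\end{equation}

An \emph{$R$--module} is a family of sets $M(V)$ on which substitutions act functorially, and a \emph{module morphism} is a family of maps commuting with these actions. We only need finite products of the modules $V\mapsto R(V+B)_s$, for a context $B$ and a sort $s$, on which $\sigma$ acts by $(\sigma\oplus B)^*$.

\subsection{Retyping}\label{sec:retyping}

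Let $g:T\to U$ be a map of sorts. The \emph{retyping} $\vec gV$ of a context $V$ has the same variables as $V$, with a variable of sort $t$ now having sort $g(t)$:
\[ (\vec gV)_u:=\coprod_{g(t)=u}V_t\enspace . \]
We identify $\vec g(V+X)$ with $\vec gV+\vec gX$. We also identify maps $\vec gV\to Y$ with maps $V\to Y\circ g$, since either assigns an element of $Y_{g(t)}$ to each $v\in V_t$.

Given a monad $R$ on $[U,\Set]$, put
\[ (R_gV)_t:=R(\vec gV)_{g(t)}\enspace . \]
A substitution $V\to R_gW$ is then the same thing as a substitution $\vec gV\to R(\vec gW)$. Hence $R_g$ is a monad on $[T,\Set]$, with the unit and the Kleisli extension of $R$; its laws are instances of those of $R$. The lifting $\sigma\oplus X$ for $R_g$ is the lifting $\sigma\oplus\vec gX$ for $R$.

\begin{rem}[Colax Morphisms]\label{rem:colax}
In \cite{Ahr12}, a monad $P$ on $[T,\Set]$ is mapped to $R$ by a \emph{colax morphism over $\vec g$}. This is a natural transformation $\gamma:\vec gP\to R\vec g$ such that
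\[ \gamma\circ\vec g\eta=\eta\vec g\enspace,\qquad \gamma\circ\vec g\mu=\mu\vec g\circ R\gamma\circ\gamma P\enspace . \]
Given the first equation, naturality and the second equation are together equivalent to
\[ \gamma_W\circ\vec g(\sigma^*)=(\gamma_W\circ\vec g\sigma)^*\circ\gamma_V\quad\text{for all }\sigma:V\to PW\enspace . \]
For one direction write $\sigma^*=\mu\circ P\sigma$; for the other take $\sigma=\eta r$ and $\sigma=\id_{PW}$. If we read $\gamma_V$ as a map $PV\to R_gV$, these are the conditions of Eq.~\eqref{eq:monadmor}. So a colax morphism over $\vec g$ is exactly a monad morphism $P\to R_g$.
\end{rem}

\section{Signatures \& Representations}

\subsection{Signatures for Types}\label{sec:types}

\begin{defi}[Algebraic Signature]
An \emph{algebraic signature} $S$ is a set of symbols $j$, each with an arity $S(j)\in\mathbb N$. A \emph{representation} of $S$ is a set $T$ with an operation $j^T:T^{S(j)}\to T$ for each symbol. A \emph{morphism} is a map preserving these operations.
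\end{defi}

Let $S(n)$ be the set of finite expressions built from the symbols of $S$ and the variables $1,\dots,n$. An expression $e\in S(n)$ has a value $e[\mathbf u]\in T$ at each $\mathbf u\in T^n$, and a morphism $g$ satisfies $g(e[\mathbf u])=e[g\mathbf u]$. The representation $\hat S:=S(0)$ is initial: a morphism $g:\hat S\to T$ must satisfy $g(j(e_1,\dots,e_m))=j^T(ge_1,\dots,ge_m)$, and this recursion defines one.

\subsection{Signatures for Terms}

\begin{defi}[Typed Signature]
An \emph{arity of degree $n$} over $S$ has the form
\begin{equation}\label{eq:arity}
 \bigl[([e_{1,1},\dots,e_{1,m_1}],e_1),\dots,([e_{k,1},\dots,e_{k,m_k}],e_k)\bigr]\to e_0
\end{equation}
with $k,m_i\ge 0$ and all $e_i,e_{i,j}\in S(n)$. A \emph{typed signature} $(S,\Sigma)$ consists of an algebraic signature $S$ and a set--indexed family $\Sigma$ of arities over $S$, of arbitrary degrees.
\end{defi}

\begin{exa}\label{ex:stlc}
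The simply--typed lambda calculus has type symbols $*$ and $\Rightarrow$, of arities $0$ and $2$, and two term arities of degree $2$:
\[ \abs:\bigl[([1],2)\bigr]\to(1\Rightarrow2)\enspace,\qquad \app:\bigl[([\,],1\Rightarrow2),([\,],1)\bigr]\to2\enspace . \]
\end{exa}

Let $T$ be a representation of $S$. An \emph{operation symbol over $T$} is a pair $o=(\alpha,\mathbf u)$, where $\alpha$ is a member of $\Sigma$, say of the form \eqref{eq:arity} and of degree $n$, and $\mathbf u\in T^n$. It determines
\begin{itemize}
\item sorts $s_i:=e_i[\mathbf u]$ for $0\le i\le k$, and
\item contexts $B_i$ for $1\le i\le k$, where $B_i$ consists of $m_i$ variables, of sorts $e_{i,1}[\mathbf u],\dots,e_{i,m_i}[\mathbf u]$.
\end{itemize}
Whenever a symbol $o$ is under discussion, $s_i$ and $B_i$ refer to these data, and $(a_i)_i$ stands for $(a_1,\dots,a_k)$. A morphism $g:T\to U$ sends $o$ to the symbol $go:=(\alpha,g\mathbf u)$, whose sorts are $g(s_i)$ and whose contexts are $\vec gB_i$.

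\subsection{Representations}\label{sec:reps}

\begin{defi}[Representation]\label{def:rep}
A \emph{representation} of $(S,\Sigma)$ consists of a representation $T$ of $S$, a monad $R$ on $[T,\Set]$ and, for each operation symbol $o$ over $T$, a module morphism
\[ o_V:\prod_{i=1}^k R(V+B_i)_{s_i}\to R(V)_{s_0}\enspace . \]
That is, for every $\sigma:V\to RW$,
\begin{equation}\label{eq:module}
 \sigma^*\bigl(o_V(a_i)_i\bigr)=o_W\bigl((\sigma\oplus B_i)^*a_i\bigr)_i\enspace .
\end{equation}
\end{defi}

\begin{defi}[Morphism of Representations]\label{def:mor}
A \emph{morphism} $(T,P)\to(U,R)$ consists of a morphism $g:T\to U$ of representations of $S$ and a monad morphism $f:P\to R_g$ such that, for each operation symbol $o$ over $T$,
\begin{equation}\label{eq:mor}
 f_V\bigl(o_V(a_i)_i\bigr)=(go)_{\vec gV}\bigl(f_{V+B_i}a_i\bigr)_i\enspace .
\end{equation}
Morphisms compose by composing the maps on sorts and on terms.
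\end{defi}

\begin{rem}
These are the definitions of \cite[Sec.~3]{Ahr12}, written out on elements. The domain of a classic arity is built there from fibres by derivation and finite products. Derivation commutes with products, so the arity has the form \eqref{eq:arity}. A module morphism of degree $n$ is a $T^n$--indexed family of ordinary module morphisms, which is the family of Def.~\ref{def:rep}. Def.~\ref{def:mor} uses Rem.~\ref{rem:colax}. The monads are arbitrary, and contexts may be infinite.
\end{rem}

\begin{lem}[Change of Sorts]\label{lem:sorts}
Let $(U,R)$ be a representation of $(S,\Sigma)$ and $g:T\to U$ a morphism of representations of $S$. Then $(T,R_g)$, with operations $o_V:=(go)_{\vec gV}$, is a representation. The morphisms $(T,P)\to(U,R)$ over $g$ are exactly the morphisms $(T,P)\to(T,R_g)$ over $\id_T$.
\end{lem}

\begin{proof}
By Sec.~\ref{sec:retyping}, Eq.~\eqref{eq:module} for $R_g$ and $o$ is an instance of the same equation for $R$ and $go$. Both kinds of morphism are monad morphisms $P\to R_g$ satisfying Eq.~\eqref{eq:mor}.
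\end{proof}

\subsection{Algebras and Constants}\label{sec:alg}

In this subsection we fix a representation $T$ of $S$. An algebra has variables and operations, but no substitution.

\begin{defi}[Algebra]\label{def:alg}
An \emph{algebra} is a functor $A:[T,\Set]\to[T,\Set]$ with maps
\[ \eta_X:X\to AX\enspace,\qquad o_X:\prod_{i=1}^k A(X+B_i)_{s_i}\to A(X)_{s_0}\quad\text{for each symbol $o$}\enspace, \]
all natural in $X$. A \emph{homomorphism} is a natural transformation that commutes with $\eta$ and with every $o$.
\end{defi}

\begin{defi}[Shift]
The \emph{shift} of an algebra $A$ by a context $V$ is the algebra
\[ A\sh V(X):=A(V+X)\enspace, \]
with variables $\eta_{V+X}\circ\inr$ and operations $o_{V+X}$. A homomorphism $h:A\to A'$ yields a homomorphism $h\sh V:A\sh V\to A'\sh V$ with components $h_{V+X}$.
\end{defi}

The operations of $A\sh V$ have the right type because $(V+X)+B_i=V+(X+B_i)$. Note that $A\sh0=A$, that $A\sh V\sh W=A\sh{V+W}$, and that $A\sh V(0)=AV$.

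We say that a homomorphism $h:A\sh V\to A'$ \emph{extends} a map $\rho:V\to A'(0)$ if $h_0\circ\eta_V=\rho$, where $\eta_V:V\to AV$ is the variable map of $A$. In that case, for every $X$,
\begin{equation}\label{eq:gen}
 h_X\circ\eta_{V+X}=[A'(!_X)\circ\rho,\ \eta_X]\ :\ V+X\to A'X\enspace .
\end{equation}
On $V$ this is naturality of $\eta$ and $h$ along $!_X$. On $X$ it says that $h$ preserves variables.

\begin{defi}[Terms]
For an endofunctor $F$ of $[T,\Set]$, define the endofunctor $\Phi F$ by
\[ (\Phi F)(X)_s:=X_s+\coprod_{o\,:\,s_0=s}\ \prod_{i=1}^k F(X+B_i)_{s_i}\enspace . \]
Let $L_0$ be constantly $0$ and $L_{n+1}:=\Phi L_n$. Since $\Phi$ preserves inclusions of subfunctors, we have $L_0\subseteq L_1\subseteq\cdots$. The functor of \emph{terms} is $L:=\bigcup_nL_n$.
\end{defi}

The products are finite, so $L=\Phi L$, and the coproduct injections make $L$ an algebra. Each element of $L_{n+1}(X)$ is, in exactly one way, either a variable $\eta(x)$ or a term $o(a_i)_i$ with $a_i\in L_n(X+B_i)_{s_i}$.

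\begin{lem}[Freeness]\label{lem:free}
For every context $V$, algebra $A$ and map $\rho:V\to A(0)$, exactly one homomorphism $\bar\rho:L\sh V\to A$ extends $\rho$.
\end{lem}

\begin{proof}
By Eq.~\eqref{eq:gen}, such a homomorphism $h$ must satisfy
\begin{align*}
 h_X(\eta(v))&=A(!_X)(\rho v)&&\text{for $v$ in $V$}\enspace,\\
 h_X(\eta(x))&=\eta_X(x)&&\text{for $x$ in $X$}\enspace,\\
 h_X\bigl(o(a_i)_i\bigr)&=o_X\bigl(h_{X+B_i}a_i\bigr)_i\enspace .
\end{align*}
These clauses determine $h_X$ on $L_n(V+X)$ by recursion on $n$, for all $X$ simultaneously. Hence they have exactly one solution $h_X:L(V+X)\to AX$. It extends $\rho$ by the first clause, and preserves variables and operations by the other two.

It remains to show that $Ar\circ h_X=h_Y\circ L(V+r)$ for all $r:X\to Y$, which we do by induction on $n$. On $\eta(v)$ this holds because $r\circ{!_X}={!_Y}$. On $\eta(x)$ it is naturality of $\eta$ in $A$. On $o(a_i)_i$ it follows from naturality of $o$ in $A$ and the induction hypothesis for the maps $r+B_i$.
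\end{proof}

In a representation, Eq.~\eqref{eq:module} says that substitutions act as homomorphisms between shifts:

\begin{lem}\label{lem:subst}
Every representation $(T,R)$ is an algebra. For each $\tau:V\to RW$, the maps $\tilde\tau_X:=(\tau\oplus X)^*$ form a homomorphism $\tilde\tau:R\sh V\to R\sh W$ with $\tilde\tau_0=\tau^*$.
\end{lem}

\begin{proof}
Naturality of $o$ is Eq.~\eqref{eq:module} for $\sigma=\eta r$, by Eq.~\eqref{eq:lift}. So $R$ is an algebra.

The family $\tilde\tau$ is natural: for $r:X\to Y$, Eq.~\eqref{eq:ren} shows that both $R(W+r)\circ\tilde\tau_X$ and $\tilde\tau_Y\circ R(V+r)$ equal $[R(\inl)\circ\tau,\ \eta\circ\inr\circ r]^*$. It preserves variables since $(\tau\oplus X)^*\circ\eta\circ\inr=\eta\circ\inr$. It preserves operations by Eq.~\eqref{eq:module} for $\sigma=\tau\oplus X$, since $(\tau\oplus X)\oplus B_i=\tau\oplus(X+B_i)$. Finally, $\tau\oplus0=\tau$.
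\end{proof}

\subsection{Initiality}\label{sec:init}

\begin{thm}[Ahrens \cite{Ahr12}]\label{thm:main}
Let $(S,\Sigma)$ be a typed signature. Its category of representations has an initial object, namely the algebra $L$ of terms over $\hat S$, equipped with substitution.
\end{thm}

\begin{proof}
We take $T=\hat S$ in Sec.~\ref{sec:alg} and show, in turn, that
\begin{enumerate}[(1)]
\item $L$ is a monad;
\item its operations are module morphisms;
\item there is at most one morphism from $(\hat S,L)$ to any representation;
\item there is such a morphism.
\end{enumerate}

\medskip\noindent(1)
A substitution $\sigma:V\to LW$ is a map $V\to L\sh W(0)$. By Lem.~\ref{lem:free} it extends to a homomorphism $\bar\sigma:L\sh V\to L\sh W$, and we define
\[ \sigma^*:=\bar\sigma_0:LV\to LW\enspace . \]
Then $\sigma^*\eta_V=\sigma$ by definition. The identity of $L\sh V$ extends $\eta_V$, and $\bar\tau\bar\sigma$ extends $\tau^*\sigma$. By uniqueness,
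\[ \overline{\eta_V}=\id\enspace,\qquad \bar\tau\bar\sigma=\overline{\tau^*\sigma}\enspace, \]
and the components at $0$ are the remaining laws of Eq.~\eqref{eq:monad}.

The functor underlying this monad is the given functor $L$. Indeed, for $r:V\to W$ the maps $L(r+X)$ form a homomorphism $L\sh V\to L\sh W$, by naturality of $\eta$ and $o$. It extends $\eta_Wr$, so $(\eta_Wr)^*=Lr$.

\medskip\noindent(2)
Let $\sigma:V\to LW$ and let $B$ be a context. The shifted homomorphism
\[ \bar\sigma\sh B:L\sh{V+B}\to L\sh{W+B} \]
has component $\bar\sigma_B$ at $0$. By Eq.~\eqref{eq:gen} it extends
\[ \bar\sigma_B\circ\eta_{V+B}=[L(\inl)\circ\sigma,\ \eta_{W+B}\circ\inr]=\sigma\oplus B\enspace . \]
By uniqueness it equals $\overline{\sigma\oplus B}$, and so $\bar\sigma_B=(\sigma\oplus B)^*$. Since $\bar\sigma$ is a homomorphism, we get
\[ \sigma^*\bigl(o_V(a_i)_i\bigr)=o_W\bigl(\bar\sigma_{B_i}a_i\bigr)_i=o_W\bigl((\sigma\oplus B_i)^*a_i\bigr)_i\enspace . \]
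This is Eq.~\eqref{eq:module}. Thus $(\hat S,L)$ is a representation.

\medskip\noindent(3)
Let $(U,Q)$ be any representation. There is exactly one morphism $g:\hat S\to U$. Put $R:=Q_g$. By Lem.~\ref{lem:sorts}, morphisms $(\hat S,L)\to(U,Q)$ are the same as morphisms $(\hat S,L)\to(\hat S,R)$ over the identity. Each of these is a homomorphism of algebras $L\to R$. By Lem.~\ref{lem:free} with $V=0$, there is exactly one such homomorphism, which we call $f$.

\medskip\noindent(4)
The homomorphism $f$ preserves $\eta$ and the operations, so it remains to show that it commutes with substitution. Let $\sigma:V\to LW$ and $\tau:=f_W\sigma$. Using Lem.~\ref{lem:subst}, we form the square of homomorphisms
\[
\begin{tikzcd}
 L\sh V \arrow[r,"\bar\sigma"] \arrow[d,"f\sh V"'] & L\sh W \arrow[d,"f\sh W"]\\
 R\sh V \arrow[r,"\tilde\tau"'] & R\sh W .
\end{tikzcd}
\]
The upper path extends $f_W\sigma^*\eta_V=\tau$. The lower path extends $\tau^*f_V\eta_V=\tau^*\eta_V=\tau$. By uniqueness the square commutes, and its component at $0$ reads
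\[ f_W\sigma^*=(f_W\sigma)^*f_V\enspace . \]
Hence $f$ is a monad morphism, and $(g,f)$ is a morphism of representations.
\end{proof}

\section{An Example and Some Remarks}\label{sec:remarks}

The proof yields the usual substitution and the usual iteration principle. The equation $\sigma^*\eta=\sigma$ and Eq.~\eqref{eq:module} are the recursive clauses of capture--avoiding substitution. The initial morphism to $(U,Q)$ is computed by
\[ f_V(\eta(v))=\eta_{\vec gV}(v)\enspace,\qquad f_V\bigl(o(a_i)_i\bigr)=(go)_{\vec gV}\bigl(f_{V+B_i}a_i\bigr)_i\enspace, \]
as in \cite{Ahr12}.

\begin{exa}[Ex.~\ref{ex:stlc} continued]
Steps (1) and (2) apply to any representation $T$ of $S$. For the one--element representation there are just two operation symbols, and the algebra of terms is the untyped lambda calculus $\Lambda$. So $\Lambda$ is a representation of the signature of the simply--typed lambda calculus. The initial morphism to it erases types, and step (4) shows that erasure commutes with substitution.
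\end{exa}

\begin{rem}[The Underlying Adjunction]
Lem.~\ref{lem:free} says that $V\mapsto L\sh V$ is left adjoint to the functor $A\mapsto A(0)$ taking an algebra to its closed elements. Step (1) is the standard construction of a monad from an adjunction \cite[Chap.~VI]{Mac98}.
\end{rem}

\begin{rem}[Why No Strength Is Needed]
The method of \cite{FPT99,MU04} proves a universal property for the composite $L\circ P$, where $P$ is a pointed functor. This requires a strength to move $P$ past the binders. We only precompose with $V+(-)$, which adds variables on the left, whereas binders add them on the right. The two commute by associativity of the coproduct. The lifted substitution is therefore not needed to define substitution on terms; it is recovered afterwards, in step (2), from the identity $\bar\sigma_B=(\sigma\oplus B)^*$.
\end{rem}

\end{document}
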